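# Infinite sub-wavelength lattices for Bose-Einstein condensates via transverse superoscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Superoscillations can place a few density peaks of a Bose-Einstein condensate closer together than half an optical wavelength $\lambda$. A potential varying along a single axis cannot sustain such a spacing indefinitely. We prove that this restriction disappears when the superoscillation is transverse to the lattice. For any spacing $d=\lambda/2n$ with $n>1$, we give an explicit static, far-detuned potential of finite depth with an infinite, nearly straight chain of wells. The Gross-Pitaevskii ground state is confined to the wells and fills them equally, to any prescribed accuracy. A second potential reproduces the ground state of a sinusoidal lattice of period $d$ and any chosen height. Both use $O(\sqrt n)$ beams and a depth of $\exp[O(\sqrt n\ln n)]$ recoil energies. We also show that $\sqrt n\ln n$ is the optimal order of this exponent for a chain of wells.

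## I. Introduction

The site spacing of an optical lattice sets the kinetic energy scale of the atoms loaded into it. A standing wave fixes this spacing at $T_{\rm opt}=\lambda/2$. Finer structure has been proposed or realized using time modulation [1], dark states [2], and Raman coupling [3], the last reaching a period of $\lambda/6$. These methods require a periodic drive or several internal states. A static, far-detuned dipole potential requires neither, but it is band-limited. Familiar lattices of this kind gain only a fixed factor: neighboring sites of the three-beam honeycomb lattice, for example, are $0.77\,T_{\rm opt}$ apart [4].

Band-limited fields can nevertheless vary arbitrarily fast within a finite window, an effect known as *superoscillation* [5]. It has been used to trap an atom in a sub-wavelength spot [6] and to form four super-resolved tweezers [7], and it can be generated with only two frequencies [8]. The closest work to ours is that of Lindberg *et al.* [9], who simulated a Bose-Einstein condensate (BEC) in a one-dimensional superoscillating potential. They obtained three central peaks spaced by $0.776\,T_{\rm opt}$. The remaining spacings exceeded $T_{\rm opt}$, and the nine peaks of the cloud had a mean spacing of $0.98\,T_{\rm opt}$.

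Extending such a pattern to a lattice meets a serious obstacle. The energy of a superoscillating signal grows exponentially with the number of fast oscillations [10], and a bounded one-dimensional potential cannot continue them forever.

Here we show that transverse superoscillations remove this obstacle. We let the trap wiggle slightly about its axis, so that it passes through the same superoscillating window again and again. This gives infinitely many sites at any spacing, with a depth independent of the number of sites. We determine the condensate ground state analytically and prove a lower bound on the depth with an exponent of matching order.

Three mathematical ideas are borrowed. Chebyshev polynomials are a classical source of superdirective patterns [11]. A valley defined by nested Chebyshev polynomials appears in Nesterov's Chebyshev-Rosenbrock test function for optimization [12]. Counting robust features of a function through a polynomial approximation follows Yomdin and Buhovsky *et al.* [13].

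Section II sets out the model. In Sec. III we construct a lattice of isolated wells, and in Sec. IV a sinusoidal lattice of adjustable height. Section V gives the lower bound.

## II. Band-Limited Confinement of Bose-Einstein Condensates

A spinless atom of polarizability $\alpha$ sees the potential $U=-\alpha\overline{\boldsymbol E^2}/2$, where the bar denotes a time average. Let $k=2\pi/\lambda$. If the light consists of propagating waves with wavelengths at least $\lambda$, every wave vector $\boldsymbol Q$ in $U$ satisfies $|\boldsymbol Q|\le2k$. We call a bounded potential with this property *optical*, and define its depth by

$$D=\sup U-\inf U. \tag{1}$$

The light-induced potentials of Ref. [9] belong to this class.

Conversely, take $|\boldsymbol Q|<2k$ and orthonormal vectors $\boldsymbol e_1,\boldsymbol e_2$ perpendicular to $\boldsymbol Q$. Two blue-detuned plane waves with amplitude $A$, polarization $\boldsymbol e_2$, and wave vectors $\pm\boldsymbol Q/2+\sqrt{k^2-Q^2/4}\,\boldsymbol e_1$ produce

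$$U_{\boldsymbol Q}=\tfrac12|\alpha|A^2\left[1+\cos(\boldsymbol Q\cdot\boldsymbol r+\varphi)\right]. \tag{2}$$

With the usual small frequency offsets between pairs, these potentials add. Any real trigonometric polynomial with $|\boldsymbol Q|<2k$ can thus be realized up to a constant, using one pair of beams per cosine.

For a one-dimensional optical potential $V(x)$, the derivative is entire and obeys $|V'(\zeta)|\le kDe^{2k|{\rm Im}\,\zeta|}$ [14]. Suppose $V$ has wells at mean spacing $d$ along the whole line. Then $V'$ has at least $4r/d-o(r)$ zeros in $|\zeta|\le r$. Jensen's formula gives $4/d\le4k/\pi$, that is, $d\ge\lambda/2$. An infinite sub-wavelength lattice must therefore use the transverse directions.

Fix a target spacing $d=\lambda/2n$, with real $n>1$. From here on, lengths are in units of $d$ and energies in units of $\hbar^2/2md^2$. Then $k=\pi/n$, and the recoil energy is $E_R=\pi^2/n^2$. For $N$ atoms per site with scattering length $a_s$, the Gross-Pitaevskii equation (GPE) is

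$$\mu\Psi=\left(-\nabla^2+U+g|\Psi|^2\right)\Psi,\qquad g=8\pi Na_s/d, \tag{3}$$

with $\Psi$ normalized to one per site. Its ground state minimizes

$$\mathcal E[\Psi]=\int\left(|\nabla\Psi|^2+U|\Psi|^2+\frac g2|\Psi|^4\right)d^3\boldsymbol r. \tag{4}$$

Our potentials will be even under reflection in each face of a box $B$. For $g\ge0$, the minimizer of Eq. (4) on $B$ is unique up to a phase, strictly positive, and satisfies Neumann conditions [15]. Repeated reflection extends it to a positive solution $\Psi$ of Eq. (3) on any block of boxes. Being positive, $\Psi$ is the lowest eigenfunction of $-\nabla^2+U+g\Psi^2$ on the block. Every $\Phi$ of the same norm therefore satisfies

$$\mathcal E[\Phi]-\mathcal E[\Psi]\ge\frac g2\int\left(|\Phi|^2-\Psi^2\right)^2\ge0.$$

Hence a calculation on $B$ gives the ground state of an arbitrarily long lattice.

## III. Multiplying Oscillations by Bending the Trap

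Choose an integer $p\ge2$ and a tolerance $\epsilon>0$. In this section, $C$ and the constants in $O(\cdot)$ are absolute, and $\epsilon$ is smaller than an absolute constant. Set

$$\kappa=\frac{\pi}{p^2},\quad q=\frac{\pi}{p^3},\quad s=\frac{\epsilon}{p^3},\qquad Y=\frac{\sin qy}{s},\quad Z=\frac{\sin qz}{s}. \tag{5}$$

Using the Chebyshev polynomial $T_p(\cos\theta)=\cos p\theta$, define

$$F_1=Y-\cos\kappa x,\qquad F_2=Z-T_p(Y),\qquad F_3=T_p(Z). \tag{6}$$

Each $F_i$ contains only wave vectors of length at most $\kappa$, and is even about the faces of

$$B=[0,p^2]\times[-p^3/2,\,p^3/2]^2.$$

In $B$ we have $|y|\le\epsilon|Y|/2$ and $|z|\le\epsilon|Z|/2$. The function $F_3$ thus superoscillates: it has $p$ zeros in a window of width $\epsilon$, while the zeros of its fastest Fourier component are $p^2$ apart.

The curve $F_1=F_2=0$ stays within this window in both transverse directions. Along it,

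$$Y=\cos\kappa x,\qquad Z=\cos p\kappa x,\qquad F_3=\cos p^2\kappa x=\cos\pi x. \tag{7}$$

Each transverse direction multiplies the spatial frequency by $p$, and Eq. (7) holds for all $x$. We therefore take

$$U=V_0|\boldsymbol F|^2=V_0\left(F_1^2+F_2^2+F_3^2\right),\qquad p=\lfloor\sqrt n\rfloor+1. \tag{8}$$

This potential is optical because $2\kappa=2kn/p^2<2k$. Expanding the squares gives at most $3p+4$ cosines. Its zeros lie on the curve (7) at $x_j=j+\frac12$, and $B$ contains $p^2$ of them. Reflection in $x$ continues the chain to all integers $j$. Transverse reflection gives parallel copies of the chain a distance $p^3$ apart.

The wells have different shapes, so equal filling does not follow from symmetry. It will follow instead from their having almost equal volumes at each low energy.

### A. Volumes of the wells

Let $R=\epsilon/20p^4$. We solve $\boldsymbol F=\boldsymbol c$ for $|\boldsymbol c|\le R$. Writing $Z=\cos\gamma$, $Y=\cos\beta$, and $\kappa x=\vartheta$, the equations become

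$$\cos p\gamma=c_3,\qquad\cos p\beta=\cos\gamma-c_2,\qquad\cos\vartheta=\cos\beta-c_1. \tag{9}$$

We use an elementary fact. If $|\sin\theta_0|\ge\eta$ and $|\Delta|\le\eta^2/4$, then $\cos\theta'=\cos\theta_0+\Delta$ has a solution, smooth in $\Delta$, with $|\theta'-\theta_0|\le2|\Delta|/\eta$. This holds because $|\sin|\ge\eta/2$ within $\eta/2$ of $\theta_0$.

At $\theta=\kappa x_j=(2j+1)\pi/2p^2$ we have

$$|\sin p^2\theta|=1,\qquad|\sin p\theta|\ge1/p,\qquad\sin\theta\ge1/p^2. \tag{10}$$

Applying the fact to the three equations (9) in turn gives a solution with

$$|\gamma-p\theta|\le2R/p,\qquad|\beta-\theta|\le4R,\qquad|\vartheta-\theta|\le10p^2R. \tag{11}$$

In particular, $|x-x_j|\le\epsilon/2\pi$ and $|y|,|z|\le\epsilon/2$.

We have found $p^2$ distinct solutions in $B$. There are no others, since $\boldsymbol F=\boldsymbol c$ allows at most $p$ values of $Z$, then at most $p$ values of $Y$ for each, and then at most one $x$. The region $|\boldsymbol F|\le R$ is therefore a union of disjoint sets $\Omega_j$. Each lies within $\epsilon$ of $(x_j,0,0)$ and is mapped diffeomorphically by $\boldsymbol F$ onto the ball of radius $R$.

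The Jacobian matrix of $\boldsymbol F$ is triangular. On $\Omega_j$, the derivatives $Y'$ and $Z'$ both equal $(\pi/\epsilon)[1+O(\epsilon)]$, so

$$|\det\partial\boldsymbol F|=\kappa p^2\,Y'Z'\left|\frac{\sin\vartheta}{\sin\beta}\right|\left|\frac{\sin p\beta}{\sin\gamma}\right||\sin p\gamma|=\frac{\pi^3}{\epsilon^2}\,[1+O(\epsilon)]. \tag{12}$$

Here each of the three trigonometric factors is $1+O(\epsilon)$ by Eqs. (10) and (11). The leading term does not depend on $j$, which is the property we need. Since $|T_p'|\le p^2$ on $[-1,1]$, we also have $\|\partial\boldsymbol F\|\le Cp^2/\epsilon$ on $\Omega_j$.

### B. Filling of the wells

Let $g>0$. We compare the ground state with a smoothed Thomas-Fermi profile. Define

$$\sigma=\frac{\min(1,g)\,\epsilon^3}{p^7}\le\frac R2,\qquad t=1-\frac{|\boldsymbol F|^2}{\sigma^2},\qquad h=\frac{t_+^2}{t_++\epsilon/p}, \tag{13}$$

where $t_\pm=\max(\pm t,0)$. Then

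$$0\le t_+-h\le\epsilon/p,\qquad|\nabla\sqrt h|^2\le(p/\epsilon)|\nabla t_+|^2. \tag{14}$$

Fix the constant $\rho_0$ by $\rho_0\int_Bh=p^2$. Changing variables to $\boldsymbol F$ with Eq. (12) gives

$$\rho_0=\frac{15\pi^2}{8\epsilon^2\sigma^3}[1+O(\epsilon)],\qquad\rho_0\int_{\Omega_j}t_+=1+O(\epsilon). \tag{15}$$

It also shows that $\omega_j=\Omega_j\cap\{|\boldsymbol F|<2\sigma\}$ has volume at most $C/\rho_0$. We now choose the strength of the potential to be

$$V_0=g\rho_0/\sigma^2, \tag{16}$$

so that $U=g\rho_0(1-t)$. For any density $\rho=|\Psi|^2$ of total mass $p^2$, completing the square yields

$$\frac{\mathcal E[\Psi]}g={\rm const}+\int_B\left[\frac{|\nabla\Psi|^2}g+\rho_0t_-\rho+\frac12(\rho-\rho_0t_+)^2\right]. \tag{17}$$

Evaluate the integral for the trial state $\sqrt{\rho_0h}$, whose support has volume at most $Cp^2/\rho_0$. Since $|\nabla t_+|\le Cp^2/\epsilon\sigma$, the first term contributes at most

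$$\frac{Cp^7}{g\epsilon^3\sigma^2}\le\frac C{\sigma^3}\le C\epsilon^2\rho_0.$$

The second term vanishes, and the third is at most $C\epsilon^2\rho_0$ by Eq. (14). The ground state density therefore obeys

$$\int_B\left[\rho_0t_-\rho+\frac12(\rho-\rho_0t_+)^2\right]\le C\epsilon^2\rho_0. \tag{18}$$

Outside the sets $\omega_j$ we have $t_-\ge3$, so the total mass there is at most $C\epsilon^2$. Inside each of them, the Cauchy-Schwarz inequality gives

$$\int_{\omega_j}|\rho-\rho_0t_+|\le\sqrt{C/\rho_0}\,\sqrt{C\epsilon^2\rho_0}=C\epsilon.$$

Together with Eq. (15), this shows that

$$\int_{\Omega_j}|\Psi|^2=1+O(\epsilon)\quad\text{for every }j. \tag{19}$$

It remains to estimate the barrier and the depth. On the boundary of $\Omega_j$, $U=V_0R^2\ge4g\rho_0$. This exceeds $\pi^2>E_R$, because $g/\sigma^3\ge1$ and $\epsilon$ is small. The bound $|T_p|\le\frac12(2/s)^p$ on $[-1/s,1/s]$ gives $D\le3V_0(2/s)^{2p}$, and hence

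$$\ln\frac D{E_R}\le2p\ln\frac{2p^3}{\epsilon}+O\!\left(\ln\frac p\epsilon+|\ln g|\right). \tag{20}$$

We have proved our main result.

> *For every $d<\lambda/2$, every $g>0$, and every sufficiently small $\epsilon$, the optical potential (8), with $V_0$ from Eq. (16), has an infinite chain of wells with axial spacing exactly $d$. Each well lies within $\epsilon d$ of its lattice point on the axis, is enclosed by a barrier higher than $E_R$, and holds $N[1+O(\epsilon)]$ atoms in the ground state. The fraction of atoms outside the wells is $O(\epsilon^2)$. The depth obeys Eq. (20), whatever the length of the lattice.*

At $\lambda=702$ nm, the shortest wavelength in Ref. [9], the choice $p=2$ uses ten pairs of beams and reaches any spacing above $\lambda/8=87.75$ nm. The choice $p=3$ uses thirteen pairs and reaches any spacing above $\lambda/18=39$ nm. The three central peaks of Ref. [9] are $272.3$ nm apart.

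## IV. Tuning the Lattice by Flattening the Guide

The wells above are effectively isolated. We now reproduce the ground state of the one-dimensional GPE

$$\mu_1\psi=-\psi''+V\psi+g_1\psi^3,\qquad V(x)=V_L\cos^2\pi x, \tag{21}$$

for any lattice height $V_L\ge0$ and coupling $g_1\ge0$. This state is positive, even, of period one, and normalized by $\int_0^1\psi^2dx=1$. Its energy per site is $e_1=\mu_1-\frac{g_1}2\int_0^1\psi^4dx$. In this section, all constants and the required smallness of $\epsilon$ depend only on $V_L$ and $g_1$.

The difficulty is that the transverse zero-point energy varies along a bent guide and could overwhelm $V$. We cancel it exactly with the factorization familiar from supersymmetric quantum mechanics [16].

Take $p=\lfloor\sqrt{2n}\rfloor+1$ and $\delta=\epsilon^2/p^4$, and use Eqs. (5) and (6) with $s=\delta/p^3$. Define

$$\xi=\frac{\delta^2}{p^4},\qquad u=\frac{F_1}\xi,\qquad v=\frac{F_2}\xi,\qquad W=\frac{u^2+v^2}2,$$

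and choose

$$U=|\nabla W|^2-\nabla^2W+2\delta W+V_LF_3^2. \tag{22}$$

This potential contains $O(p)$ cosines with wave vectors at most $4\kappa<2k$, so it is optical. The estimate used for Eq. (20) gives $\ln(D/E_R)=O[p\ln(p/\epsilon)]$. The effective width of the guide is $\ell=\xi\delta/\pi$, and the couplings are related in the usual way by $g=2\pi\ell^2g_1$.

Write $\Psi=\chi\phi$ with $\chi=e^{-W}/(\sqrt\pi\,\ell)$. The normal derivative of $W$ vanishes on the faces of $B$, so integration by parts gives

$$\mathcal E=\int_B\left\{\chi^2\left[|\nabla\phi|^2+(2\delta W+V_LF_3^2)\phi^2\right]+\frac g2\chi^4\phi^4\right\}. \tag{23}$$

Every term is now nonnegative.

### A. Coordinates along the guide

Let $S$ be the part of $B$ where $|u|,|v|\le1/\delta$. We use $|T_p'|\le3p^2$ on $[-1-p^{-2},1+p^{-2}]$, which follows from $T_p'(\cosh\theta)=p\sinh p\theta/\sinh\theta$. On $S$ this gives successively

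$$|Y-\cos\kappa x|\le\frac\delta{p^4},\qquad|Z-\cos p\kappa x|\le\frac{4\delta}{p^2},\qquad|F_3-\cos\pi x|\le12\delta. \tag{24}$$

Thus $|y|,|z|\le\delta$ on $S$, and $(x,u,v)$ are coordinates ranging over $[0,p^2]\times[-1/\delta,1/\delta]^2$. The area element is $dy\,dz=\ell^2[1+O(\delta)]\,du\,dv$.

Let $\langle\cdot\rangle$ be the normalized average over this square with weight $e^{-u^2-v^2}$. For a nonnegative function $G$, up to factors $1+O(\delta)$,

$$\int\chi^2G\,dy\,dz=\langle G\rangle,\qquad g\int\chi^4G\,dy\,dz=g_1\langle wG\rangle. \tag{25}$$

The integrals run over a cross section of $S$, and $w=2e^{-u^2-v^2}$ has $\langle w\rangle=1+O(\delta)$.

With subscripts denoting derivatives in the new coordinates,

$$\partial_x\phi=\phi_x+\frac{\kappa\sin\kappa x}\xi\phi_u,\qquad\partial_y\phi=\frac{Y'}\xi\left[\phi_u-T_p'(Y)\phi_v\right],\qquad\partial_z\phi=\frac{Z'}\xi\phi_v.$$

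The last two relations give $|\phi_u|+|\phi_v|\le Cp^2\ell\,|\nabla_\perp\phi|$, where $\nabla_\perp=(\partial_y,\partial_z)$. Since $\kappa p^2\ell/\xi=\delta$, the first then gives $|\phi_x|\le|\partial_x\phi|+C\delta|\nabla_\perp\phi|$. Consequently,

$$\phi_x^2\le(1+C\delta^2)|\nabla\phi|^2,\qquad\phi_u^2+\phi_v^2\le C\delta^2|\nabla\phi|^2. \tag{26}$$

### B. Reduction to one dimension

First insert the trial function $\phi\propto\psi(x)$ into Eq. (23). Outside $S$ we have $e^{-2W}\le e^{-1/\delta^2}$, while the volume and all other factors are at most $\delta^{-Cp}$. Since $p\le\delta^{-1/4}$, this region contributes $O(\delta)$ to the energy and the norm. Inside $S$, Eqs. (24) and (25) apply. The ground state energy therefore satisfies

$$\mathcal E\le p^2(e_1+C\delta). \tag{27}$$

Now let $\Psi=\chi\phi$ be the true ground state, and put $f(x)=\langle\phi^2\rangle^{1/2}$. All integrals over $x$ below run from $0$ to $p^2$ unless marked otherwise. Because $2\delta W\ge1/\delta$ outside $S$, Eq. (27) implies

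$$\int_{B\setminus S}\Psi^2\le C\delta p^2,\qquad\int f^2dx=p^2[1+O(\delta)]. \tag{28}$$

The Brascamp-Lieb inequality [17] for our Gaussian weight on a square reads $\langle\phi^2\rangle-\langle\phi\rangle^2\le\frac12\langle\phi_u^2+\phi_v^2\rangle$. As $0<\langle\phi\rangle\le f$, it combines with Eq. (26) to give

$$\langle(\phi-f)^2\rangle=2f\,(f-\langle\phi\rangle)\le2\left(f^2-\langle\phi\rangle^2\right)\le C\delta^2\langle|\nabla\phi|^2\rangle.$$

Using $\langle|\phi^2-f^2|\rangle\le2f\langle(\phi-f)^2\rangle^{1/2}$ and Eqs. (27) and (28), we find

$$\int\langle|\phi^2-f^2|\rangle\,dx\le C\delta p^2. \tag{29}$$

We next restrict Eq. (23) to $S$ and bound its terms from below. For the kinetic term, we use Eq. (26) and $f'^2\le\langle\phi_x^2\rangle$. For the potential term, we use Eq. (24). For the interaction, we use $\phi^4\ge2\psi^2\phi^2-\psi^4$, followed by Eq. (29) and $w\le2$. The result is

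$$\mathcal E\ge\int\left[f'^2+(V+g_1\psi^2)f^2-\frac{g_1}2\psi^4\right]dx-C\delta p^2. \tag{30}$$

Comparing with Eq. (27), and using Eq. (28) and the definition of $e_1$, we obtain

$$\int\psi^2\left[(f/\psi)'\right]^2dx=\int\left[f'^2+(V+g_1\psi^2-\mu_1)f^2\right]dx\le C\delta p^2. \tag{31}$$

The equality follows from Eq. (21) and $\psi'(0)=\psi'(p^2)=0$.

Since $\psi$ is bounded away from zero, the Cauchy-Schwarz inequality shows that $f/\psi$ varies by at most $Cp^2\sqrt\delta=C\epsilon$ across the box. The normalization (28) then forces $f=\psi\,[1+O(\epsilon)]$. Adding back the mass outside $S$, which is $O(\epsilon^2)$, gives

$$\int_j^{j+1}\left|\iint|\Psi|^2dy\,dz-\psi(x)^2\right|dx\le C\epsilon\quad\text{for every }j, \tag{32}$$

where the inner integral covers the cross section of $B$.

> *For every $d<\lambda/2$, $V_L\ge0$, and $g_1\ge0$, the three-dimensional ground state in the optical potential (22), with $g=2\pi\ell^2g_1$, has the axial density of an infinite sinusoidal lattice of period $d$, up to an error $O(\epsilon)$ on each site. All but a fraction $O(\epsilon^2)$ of the atoms in a chain lie within $\epsilon d$ of its axis.*

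## V. Bounding Depth by Counting Wells

Finally, we ask whether another choice of beams or colors could be much cheaper. By a *well with barrier $b$* we mean a compact set with an interior point $\boldsymbol r_0$ such that $U\ge U(\boldsymbol r_0)+b$ on its boundary. The sets $\Omega_j$ are wells with barrier $E_R$.

Let $U$ be any optical potential with disjoint wells of barrier $b>0$ inside the cylinder $y^2+z^2\le a^2$. Assume that the segment $|x|\le L/2$ contains at least $L-o(L)$ of them, so that their mean spacing is at most $d$. Periodicity is not assumed. We will show that

$$D\ge b\,\frac{\nu!}{(2ka)^\nu},\qquad\nu=\left\lceil\sqrt{\frac n{9\pi}}\,\right\rceil. \tag{33}$$

Subtract a constant so that $|U|\le D/2$. Bernstein's inequality [14] then bounds any $j$ successive derivatives of $U$ along unit vectors by $(2k)^jD/2$.

Suppose Eq. (33) fails. Expand $U$ in $(y,z)$ about the axis to total degree $\nu-1$. Throughout the cylinder, the remainder is at most

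$$\frac D2\,\frac{(2ka)^\nu}{\nu!}<\frac b2.$$

Next expand the result in $x$ about $0$ to degree $M-1$, where $M=\lceil3kL\rceil$. For $|x|\le L/2$, the additional error is at most

$$\frac D2e^{2ka}\frac{(kL)^M}{M!}\le\frac D2e^{2ka}\left(\frac e3\right)^M,$$

which tends to zero as $L\to\infty$.

For large $L$, we therefore have a polynomial $P$ with $\max|P-U|<b/2$ on the segment. By Sard's theorem, adding a small generic linear function makes all critical points of $P$ nondegenerate while preserving this inequality. In each well, $P(\boldsymbol r_0)$ is smaller than every boundary value of $P$. Each well thus contains a nondegenerate solution of $\nabla P=0$.

The multihomogeneous Bézout theorem [18] states that three polynomials, each of degree at most $d_1$ in $x$ and total degree at most $d_2$ in $(y,z)$, have at most $3d_1d_2^2$ nondegenerate common zeros. Hence

$$L-o(L)\le3(M-1)(\nu-1)^2\le\frac{9\pi(\nu-1)^2}n\,L. \tag{34}$$

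The coefficient of $L$ on the right is less than one. This contradiction proves Eq. (33).

Let $D_{\min}$ be the infimum of the depth over all such potentials with $b=E_R$ and $a=d$. Then $2ka=2\pi/n$. Stirling's formula in Eq. (33), together with Eq. (20) at fixed $\epsilon$ and $g$, gives

$$\left[\frac1{2\sqrt\pi}-o(1)\right]\sqrt n\,\ln n\;\le\;\ln\frac{D_{\min}}{E_R}\;\le\;[3+o(1)]\sqrt n\,\ln n\qquad(n\to\infty). \tag{35}$$

Widening the cylinder to $a=\lambda$ only lowers the left constant to $1/(6\sqrt\pi)$.

Both transverse directions are needed to reach this scaling. For wells of a planar potential $U(x,y)$, the Bézout bound is $2d_1d_2$. The same argument then applies with $\nu=\lceil n/6\pi\rceil$ and forces an exponent of order at least $n\ln n$.

## VI. Conclusion

We have shown that static, far-detuned light can confine a spinless BEC in an infinite lattice of arbitrarily small spacing. The earlier superoscillatory scheme [9] gave three peaks at $0.776\,T_{\rm opt}$. Here every spacing equals the chosen $d$, the sites are equally filled to any tolerance, and the depth does not grow with their number. A second potential reproduces the ground state of a sinusoidal lattice of any height. For a chain of wells, the logarithm of the least possible depth has the exact order $\sqrt{\lambda/d}\,\ln(\lambda/d)$.

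These results establish existence and scaling within the dipole-potential and mean-field models. Our parameters were chosen for the proofs, and the resulting depths are far above the $14\,\mu$K of Ref. [9], even for $p=2$. We have not treated photon scattering or errors in the beam amplitudes. The GPE is justified for large $N$ at fixed $Na_s$ [15], so the tight traps used here call for a reduced scattering length. The lower bound concerns wells of the potential, and does not cover density patterns produced solely by zero-point energy. The sharp constant in Eq. (35), and the lowest practical depth at $p=2$, remain open.

## Code and data availability

All results are analytical. No code or data were produced.
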